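\documentclass{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prp}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\II}{\mathbb{I}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cK}{\mathcal{K}}


\begin{document}

\title[Eventually Chebyshev recurrence coefficients]{On the two variable
measures with eventually Chebyshev recurrence coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all measures on the plane whose recurrence coefficients in the
lexicographical and reverse lexicographical orderings are eventually those of
the product Chebyshev measure. Each one consists of a Bernstein-Szeg\H{o}
weight on the square, explicit weights on finitely many segments, and finitely
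many explicit point masses. This answers two questions of Geronimo and Iliev.
\end{abstract}

\maketitle

\section{Introduction}

Let $\mu$ be a positive Borel measure on $\R^2$ with finite moments. We always
assume that $\int f^2d\mu>0$ for every nonzero real polynomial $f$, and we write
$\Pi_{k,l}=\mathrm{span}\{x^iy^j:0\le i\le k,\ 0\le j\le l\}$. Fix $l$ and
orthonormalize the lexicographically ordered list
$$1,y,\dots,y^l,\ x,xy,\dots,xy^l,\ x^2,\dots,$$
keeping the leading coefficients positive. The polynomials with leading
monomials $x^k,\dots,x^ky^l$ form a column vector $\PP_{k,l}$, whose entries
are an orthonormal basis of $\Pi_{k,l}\ominus\Pi_{k-1,l}$. The reverse
lexicographical ordering, in which $x$ and $y$ change roles, gives a basis
$\tilde\PP_{k,l}$ of $\Pi_{k,l}\ominus\Pi_{k,l-1}$. These vectors satisfy
\cite{DGIM}
\begin{equation}\label{rec}
\begin{split}
x\PP_{k,l}&=A_{k+1,l}\PP_{k+1,l}+B_{k,l}\PP_{k,l}+A_{k,l}^T\PP_{k-1,l},\\
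y\tilde\PP_{k,l}&=\tilde A_{k,l+1}\tilde\PP_{k,l+1}
+\tilde B_{k,l}\tilde\PP_{k,l}+\tilde A_{k,l}^T\tilde\PP_{k,l-1}.
\end{split}
\end{equation}
With $v_l(y)=[1,y,\dots,y^l]^T$, the first line is the recurrence of the
orthonormal matrix polynomials of the matrix measure
\begin{equation}\label{Ml}
M_l(E)=\int_{E\times\R}v_l(y)v_l(y)^T\,d\mu(x,y).
\end{equation}

We study the measures for which, for some integers $n,m\ge0$,
\begin{equation}\label{free}
A_{k+1,l}=\tfrac12I,\quad B_{k,l}=0,\quad
\tilde A_{k,l+1}=\tfrac12I,\quad \tilde B_{k,l}=0
\qquad(k\ge n,\ l\ge m).
\end{equation}
The basic example is $\sigma\times\sigma$, where
$d\sigma(x)=\frac2\pi\sqrt{1-x^2}\,dx$ on $[-1,1]$. In one variable the
analogous condition singles out the Bernstein-Szeg\H{o} weights \cite{Sz},
with suitable masses outside $[-1,1]$; see \cite{GC,DS}.

In two variables, put $x=\frac12(z+1/z)$, $y=\frac12(w+1/w)$ and consider
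\begin{equation}\label{ac}
d\mu=\frac{d\sigma(x)\,d\sigma(y)}
{\alpha(x)\beta(y)\,\omega(z,w)\omega(1/z,w)\omega(z,1/w)\omega(1/z,1/w)}.
\end{equation}
For $\alpha=\beta=1$, condition \eqref{free} was obtained in \cite{GI1} when
$\omega=1-czw$. Delgado, Geronimo, Iliev and Xu \cite[Theorem 4.2]{DGIX}
proved it for $\omega=\prod_j(1+c_jzw)$ with $-1<c_j<1$. The strongest result
so far is that of Geronimo and Iliev \cite[Theorem 1.1]{GI3}. It states that
\eqref{free} holds for every finite measure \eqref{ac} in which the real
polynomial $\omega$ has no zeros in the open bidisk and the polynomials
$\alpha,\beta$ are positive on $(-1,1)$. They characterize these weights by an
identity involving finitely many moments together with nonvanishing
conditions, and they give examples with singular continuous and discrete
components. They also pose two questions \cite[Section 1.2]{GI3}. Is every
absolutely continuous measure satisfying \eqref{free} of the form \eqref{ac}?
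And, without absolute continuity, what are all the measures satisfying
\eqref{free}? A spectral characterization of this kind on the bi-circle is
given in \cite{GI2}.

Here we answer both questions. The first has an affirmative answer
(Corollary~\ref{cor:ac}). The second is settled by our main result,
Theorem~\ref{main}, which says that for each $(n,m)$ the solutions of
\eqref{free} are exactly the measures \eqref{mu} below. Their singular part
lies on finitely many horizontal and vertical segments and at finitely many
points. Some of the point masses are forced by the segments. The others may be
included or omitted independently, but their positions and sizes are
prescribed. From \cite{GI3} we borrow the idea of identifying the inverse of
the density of $M_l$ with a Christoffel-Darboux kernel depending polynomially
on $x$.

Section 2 contains the one variable theory, for matrix measures and with mass
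points. In section 3 we define the two variable class and construct orthonormal
polynomials for it. Section 4 shows that this class is characterized by
\eqref{free}, and section 5 is devoted to examples.

\section{One variable Bernstein-Szeg\H{o} measures with mass points}

Let $\D$ be the open unit disk, $\T$ the unit circle and
$\II=(-1,1)\setminus\{0\}$. We write $\hat\zeta=\frac12(\zeta+1/\zeta)$, so
that $x=\hat z$, $y=\hat w$, and $\zeta\mapsto\hat\zeta$ maps $\II$ bijectively
onto $\R\setminus[-1,1]$. For a rational function $f$ we set
$f^\sharp(z)=f(1/z)$.

Let $M$ be a real, symmetric, positive semidefinite matrix measure on $\R$ with
finite moments and positive definite block Hankel matrices. Let
$P_k=L_kx^k+\cdots$ satisfy $\int P_j\,dM\,P_k^T=\delta_{jk}I$, with $L_k$
lower triangular with positive diagonal. Then
$$xP_k=A_{k+1}P_{k+1}+B_kP_k+A_k^TP_{k-1},\qquad
A_{k+1}=L_kL_{k+1}^{-1},\quad P_{-1}=0.$$
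The next theorem is a variant of results of Kozhan \cite[Section 3]{K}; see
also \cite{G} and \cite[Section 3]{GI3}. We include a proof because we need the
exact threshold $n$ and the form \eqref{mass} of the condition on the masses.

\begin{thm}\label{matrix}
For $n\ge0$ the following are equivalent.
\begin{enumerate}
\item[(i)] $A_{k+1}=\frac12I$ and $B_k=0$ for all $k\ge n$.
\item[(ii)] $dM=K(x)^{-1}d\sigma(x)+\sum_jW_j\delta_{\hat\zeta_j}$. Here $K$ is
a real symmetric matrix polynomial of degree at most $2n$, positive definite
a.e.\ on $(-1,1)$, the $\zeta_j$ are finitely many distinct points of $\II$,
and each pair $(\zeta,W)=(\zeta_j,W_j)$ satisfies
\begin{equation}\label{mass}
K(\hat\zeta)W=0,\qquad WK'(\hat\zeta)W=2(\zeta-1/\zeta)W.
\end{equation}
\end{enumerate}
\end{thm}

\begin{proof}
In both cases $M$ has compact support. Under (i) this holds because bounded
recurrence coefficients force the moments to grow at most geometrically. For
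$z\in\D$ with $x$ off the support, put
$$\Gamma(z)=\int\frac{dM(t)}{2(x-t)},\qquad
R_k(z)=\int\frac{P_k(t)\,dM(t)}{2(x-t)}=P_k(x)\Gamma(z)-N_k(x),$$
where $N_k$ is a polynomial. In terms of the Chebyshev polynomials of the
second kind, $\frac1{2(x-t)}=\sum_{r\ge0}U_r(t)z^{r+1}$ for small $z$. Hence
\begin{equation}\label{Rk}
R_k=2^k(L_k^T)^{-1}z^{k+1}+O(z^{k+2}),\qquad
\int\frac{d\sigma(t)}{2(x-t)}=z.
\end{equation}

In both directions we shall show that $\Gamma$ is rational and that
\begin{equation}\label{jump}
K(x)(\Gamma-\Gamma^\sharp)=(z-1/z)I.
\end{equation}
Suppose this is known, and let $W$ be an isolated mass at $\hat\zeta$,
$\zeta\in\II$. Near $z=\zeta$ we have $\Gamma=W/(2(x-\hat\zeta))+O(1)$. So
$K\Gamma$ is regular at $\zeta$ if and only if $K(\hat\zeta)W=0$, and in that
case
$$\Gamma^\sharp K\Gamma=\Gamma K\Gamma-(z-1/z)\Gamma
=\frac{WK'(\hat\zeta)W-2(\zeta-1/\zeta)W}{4(x-\hat\zeta)}+O(1).$$
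Thus \eqref{mass} says precisely that $K\Gamma$ and $\Gamma^\sharp K\Gamma$ are
regular at $\zeta$.

Assume (i). The $R_k$ satisfy the recurrence of the $P_k$, except that
$$xR_0=A_1R_1+B_0R_0+\tfrac12(P_0^T)^{-1}.$$
Induction on $k$ therefore gives
\begin{equation}\label{wr}
P_{k+1}^TA_{k+1}^TR_k-P_k^TA_{k+1}R_{k+1}=\tfrac12I.
\end{equation}
For $k>n$ the recurrence reads $R_{k+1}-zR_k=z^{-1}(R_k-zR_{k-1})$. By
\eqref{Rk}, $R_{n+1}-zR_n$ vanishes to infinite order at $0$, so
$R_{n+1}=zR_n$. Put $D=P_{n+1}-zP_n$ and $\Phi=N_{n+1}-zN_n$. The last identity
and \eqref{wr} give
\begin{equation}\label{D}
D\Gamma=\Phi,\qquad D^TR_n=I.
\end{equation}
The matrix $\Psi=z^{n+1}D=z^nP_n-2z^{n+1}A_n^TP_{n-1}$ is a polynomial in $z$
of degree at most $2n$, and $\Psi(0)=2^{-n}L_n$. In particular $\Gamma$ is
rational. Moreover,
$$D(\Gamma-\Gamma^\sharp)=-(R_{n+1}^\sharp-zR_n^\sharp)=(z-1/z)R_n^\sharp,$$
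so \eqref{jump} holds with $K=(D^\sharp)^TD=(\Psi^\sharp)^T\Psi$. By
\eqref{jump}, $K$ is symmetric and $K^\sharp=K$. Hence $K$ is a polynomial in
$x$ of degree at most $2n$. It is positive definite at all but finitely many
points of $[-1,1]$. Stieltjes inversion now shows that $M$ equals
$K^{-1}\sigma$ plus finitely many point masses.

Let $W=M(\{t\})$ with $t\in[-1,1]$. Bessel's inequality gives $P_k(t)W\to0$.
For such $t$, no nonzero solution of $f_{k+1}+f_{k-1}=2tf_k$ tends to $0$.
Hence $P_n(t)W=P_{n+1}(t)W=0$, and running the recurrence backwards gives
$W=0$. Finally, $K\Gamma=(D^\sharp)^T\Phi$ and
$\Gamma^\sharp K\Gamma=(\Phi^\sharp)^T\Phi$ are Laurent polynomials, so
\eqref{mass} holds at the remaining masses.

Assume (ii). The entries of $K^{-1}$ are rational and $\sigma$-integrable. So
there is a scalar polynomial $d$, with no zeros in $(-1,1)$ and at most simple
zeros at $\pm1$, such that $dK^{-1}$ is a polynomial and $d(\hat\zeta_j)=0$ for
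all $j$. By \eqref{Rk}, $d(x)\Gamma-z\,d(x)K(x)^{-1}$ is a polynomial in $x$.
Hence $\Gamma$ is rational, satisfies \eqref{jump}, and has no poles on
$\T\setminus\{\pm1\}$.

At $\varepsilon=\pm1$ the pole of $\Gamma$ is at most simple, because
$(x-\varepsilon)\Gamma\to\frac12M(\{\varepsilon\})=0$ as $z\to\varepsilon$
radially. If $C$ is its residue, then $\Gamma^\sharp$ has residue $-C$, and
\eqref{jump} gives $K(\varepsilon)C=CK(\varepsilon)=0$. Since
$K(x)=K(\varepsilon)+O((z-\varepsilon)^2)$, both $K\Gamma$ and
$Y=\Gamma^\sharp K\Gamma$ are regular at $\varepsilon$. By \eqref{mass} they
are regular at each $\zeta_j$, and hence in $0<|z|\le1$. As
$(K\Gamma)^\sharp=K\Gamma-(z-1/z)I$ and $Y^\sharp=Y^T$, they are Laurent
polynomials. Therefore
$$E_{j,k}=R_j^\sharp KR_k^T=R_jKR_k^T+(1/z-z)P_jR_k^T$$
is a Laurent polynomial, and $E_{j,k}^\sharp=E_{k,j}^T$.

For $j,k\ge n$ we have $R_jKR_k^T=O(z^2)$ by \eqref{Rk}. For $j\le k$,
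orthogonality gives $P_jR_k^T=\int P_j(t)\,dM(t)P_k(t)^T/(2(x-t))$. From these
facts and \eqref{Rk} we find, for $k\ge n$,
\begin{gather*}
E_{k,k}=I+2B_kz+O(z^2),\qquad E_{k,k+1}=2A_{k+1}z+O(z^2),\\
E_{k+1,k}=\tfrac12A_{k+1}^{-1}z^{-1}+O(1).
\end{gather*}
The symmetry $E_{j,k}^\sharp=E_{k,j}^T$ forces $B_k=0$ and
$4A_{k+1}^TA_{k+1}=I$. An orthogonal triangular matrix with positive diagonal
is the identity, so $2A_{k+1}=I$.
\end{proof}

We turn to scalar measures. For a real polynomial $u$ set
\begin{align*}
q_k[u](x)&=\frac{z^{k+1}u(1/z)-z^{-k-1}u(z)}{z-1/z},\\
C_k[u](s,t)&=\frac{q_{k+1}[u](s)\,q_k[u](t)-q_k[u](s)\,q_{k+1}[u](t)}{2(s-t)}.
\end{align*}
The $q_k=q_k[u]$ are polynomials satisfying $q_{k+1}+q_{k-1}=2xq_k$, and
\begin{gather}
q_{k+1}-zq_k=z^{-k-1}u(z),\qquad q_{k+1}-z^{-1}q_k=z^{k+1}u(1/z),\label{qu}\\
C_k[u](s,t)-C_{k-1}[u](s,t)=q_k(s)q_k(t).\label{diff}
\end{gather}
Suppose $\deg u\le2n$. Then $q_k=2^ku(0)x^k+(\text{lower terms})$ for $k\ge n$.
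For $k\ge2n$ the linear map $u\mapsto q_k[u]$ is injective, since $u(z)$ and
$z^{2k+2}u(1/z)$ then have no power of $z$ in common.

Let $Z_u$ be the set of zeros of $u$ in $\D$. We call $u$ a \emph{Jost
polynomial} if
\begin{itemize}
\item $u$ has no zeros on $\T$, except possibly simple zeros at $\pm1$;
\item $Z_u\subset\II$, and $\zeta u'(\zeta)u(1/\zeta)>0$ for each
$\zeta\in Z_u$.
\end{itemize}
The zeros of a Jost polynomial in $\overline\D$ are thus real and simple. To
such a polynomial we attach the finite positive measure
$$d\sigma_u=\frac{d\sigma(x)}{u(z)u(1/z)}
+\sum_{\zeta\in Z_u}\rho_u(\zeta)\,\delta_{\hat\zeta},\qquad
\rho_u(\zeta)=\frac{(\zeta-1/\zeta)^2}{\zeta u'(\zeta)u(1/\zeta)}.$$
Note that $\sigma_{cu}=c^{-2}\sigma_u$. Note also that
\begin{equation}\label{rho}
\rho_u(\zeta)K'(\hat\zeta)=2(\zeta-1/\zeta)\quad\text{for }K(x)=u(z)u(1/z),
\ \zeta\in Z_u,
\end{equation}
and that $uu^\sharp$ and $Z_u$ determine the zeros of $u$, hence $u$ up to
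sign. The following is known \cite{DS}; we read it off from
Theorem~\ref{matrix}.

\begin{prp}\label{scalar}
A scalar measure $\nu$ satisfies {\rm(i)} of Theorem~\ref{matrix} if and only
if $\nu=\sigma_u$ for a Jost polynomial $u$ of degree at most $2n$. If
$u(0)>0$ and $k\ge n$, then its orthonormal polynomial of degree $k$ is
$q_k[u]$, and
\begin{equation}\label{CD}
v_k(s)^T\Big(\int v_kv_k^T\,d\nu\Big)^{-1}v_k(t)=C_k[u](s,t).
\end{equation}
\end{prp}

\begin{proof}
Assume (i) and take $u=\Psi$, so that $K=uu^\sharp$. By \eqref{D}, the zeros of
$u$ in $\D$ are the poles of $\Gamma$ in $\D$, that is, the $\zeta_j$ with
$W_j\neq0$. By \eqref{mass},
$W_j\zeta_ju'(\zeta_j)u(1/\zeta_j)=(\zeta_j-1/\zeta_j)^2$. The condition on $\T$
follows from the integrability of $1/K$. So $u$ is a Jost polynomial and
$\nu=\sigma_u$. The recurrence gives $P_{k+1}-zP_k=z^{-k-1}u(z)$ for $k\ge n$,
whence $P_k=q_k[u]$. Equation \eqref{CD} is then the Christoffel-Darboux
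formula. Conversely, $\sigma_u$ satisfies (ii) by \eqref{rho}, and $\Psi=\pm u$
because $\sigma_\Psi=\sigma_u$.
\end{proof}

\section{A class of two variable Bernstein-Szeg\H{o} measures}

By a \emph{triple of order $(n,m)$} we mean real polynomials $a(z)$, $b(w)$,
$\omega(z,w)$ with the following properties: $a(0)b(0)\ne0$; the polynomial
$\omega$ has no zeros in $\D^2$ and no nonconstant factor depending on one
variable only; and
\begin{equation}\label{deg}
\deg a+2\deg_z\omega\le2n,\qquad \deg b+2\deg_w\omega\le2m.
\end{equation}
A triple gives rise to the polynomials
\begin{gather*}
\alpha(x)=a(z)a(1/z),\qquad \beta(y)=b(w)b(1/w),\\
h(z,y)=a(z)\omega(z,w)\omega(z,1/w),\qquad
\tilde h(x,w)=b(w)\omega(z,w)\omega(1/z,w),\\
\Omega(x,y)=\omega(z,w)\omega(1/z,w)\omega(z,1/w)\omega(1/z,1/w),\qquad
Q=\alpha\beta\Omega.
\end{gather*}
We call the triple \emph{admissible} if
\begin{enumerate}
\item[(A1)] $a$ and $b$ are Jost polynomials, and $1/Q$ is
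$\sigma\times\sigma$-integrable;
\item[(A2)] $\tilde h(\hat\zeta,\cdot)$ is a Jost polynomial for each
$\zeta\in Z_a$, and $h(\cdot,\hat\eta)$ is a Jost polynomial for each
$\eta\in Z_b$.
\end{enumerate}
When $a,b$ are Jost polynomials and $\omega$ has no zeros on $\T^2$, the
integrability is automatic.

To describe the point masses we factor $Q=FGH$, where
\begin{gather*}
F=a(z)\omega(z,1/w),\qquad G=b(w)\omega(1/z,w),\\
H=a(1/z)b(1/w)\omega(z,w)\omega(1/z,1/w),
\end{gather*}
and we put $J=F_zG_w-F_wG_z$. A \emph{node} is a point $(\zeta,\eta)\in\II^2$
at which $F=G=0$. A node is \emph{positive} if $\zeta\eta HJ>0$ there, and its
\emph{mass} is then
\begin{equation}\label{lambda}
\lambda(\zeta,\eta)=\frac{(\zeta-1/\zeta)^2(\eta-1/\eta)^2}
{\zeta\eta\,H(\zeta,\eta)\,J(\zeta,\eta)}.
\end{equation}
Positive nodes are isolated solutions of a polynomial system, so there are
finitely many of them. Interchanging the two variables exchanges $F$ with $G$
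and preserves $H$, $J$ and $\lambda$. Each statement below therefore has a
mirror image, which we use freely.

\begin{lem}\label{strip}
Take a triple for which $1/Q$ is $\sigma\times\sigma$-integrable. Then $b$ is a
Jost polynomial if and only if $\tilde h(x,\cdot)$ is one for a.e.\
$x\in(-1,1)$. In that case, for a.e.\ $x\in(-1,1)$,
$$d\sigma_{\tilde h(x,\cdot)}(y)=\frac{d\sigma(y)}{\beta(y)\Omega(x,y)}
+\sum_{\eta\in Z_b}\frac{\rho_b(\eta)}{\Omega(x,\hat\eta)}\,\delta_{\hat\eta}.$$
\end{lem}

\begin{proof}
By Fubini's theorem, $1/(\tilde h(x,w)\tilde h(x,1/w))$ is $\sigma$-integrable
in $y$ for a.e.\ $x$. So $\tilde h(x,\cdot)$ and its factor $b$ both satisfy the
condition on $\T$. For $z\in\T$ we have $\omega(z,\cdot)\not\equiv0$, and
Hurwitz's theorem shows that $\omega(z,\cdot)$ has no zeros in $\D$. Thus
$\tilde h(x,\cdot)$ and $b$ have the same zeros in $\D$. At such a zero
$\eta\in\II$,
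$$\tilde h_w(x,\eta)\,\tilde h(x,1/\eta)=b'(\eta)b(1/\eta)\,\Omega(x,\hat\eta),$$
and $\Omega(x,\hat\eta)=|\omega(z,\eta)\omega(z,1/\eta)|^2$ is positive for all
but finitely many $x\in(-1,1)$. Both assertions follow.
\end{proof}

\begin{lem}\label{forced}
Take an admissible triple, let $\zeta\in Z_a$, and put
$u=\tilde h(\hat\zeta,\cdot)$. The nodes with first coordinate $\zeta$ are the
points $(\zeta,\eta)$ with $\eta\in Z_u$. They are positive, and
$\lambda(\zeta,\eta)=\rho_a(\zeta)\rho_u(\eta)$.
\end{lem}

\begin{proof}
We have $F(\zeta,\cdot)\equiv0$ and $u=\omega(\zeta,\cdot)G(\zeta,\cdot)$, where
the first factor has no zeros in $\D$. This gives the first claim. At such a
node $J=a'(\zeta)\omega(\zeta,1/\eta)G_w$, so that
$HJ=a'(\zeta)a(1/\zeta)\,u'(\eta)u(1/\eta)$.
\end{proof}

We can now define the class. Given an admissible triple, let $S$ be any set of
positive nodes that contains all the nodes with $a(\zeta)b(\eta)=0$. By
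Lemma~\ref{forced} such sets exist. Put
\begin{equation}\label{mu}
\begin{split}
\mu={}&\frac{\sigma\times\sigma}{Q(x,y)}
+\sum_{\zeta\in Z_a}\rho_a(\zeta)\,
\frac{\delta_{\hat\zeta}\times\sigma}{\beta(y)\Omega(\hat\zeta,y)}
+\sum_{\eta\in Z_b}\rho_b(\eta)\,
\frac{\sigma\times\delta_{\hat\eta}}{\alpha(x)\Omega(x,\hat\eta)}\\
&+\sum_{(\zeta,\eta)\in S}\lambda(\zeta,\eta)\,\delta_{(\hat\zeta,\hat\eta)}.
\end{split}
\end{equation}
This is a finite positive measure with compact support, and it has positive
density a.e.\ on $[-1,1]^2$. By Lemmas~\ref{strip} and \ref{forced}, it can be
written as
\begin{equation}\label{slice}
d\mu=d\sigma_{\tilde h(x,\cdot)}(y)\,d\sigma_a(x)
+\sum_{(\zeta,\eta)\in S,\ a(\zeta)\ne0}
\lambda(\zeta,\eta)\,\delta_{(\hat\zeta,\hat\eta)}.
\end{equation}

Set $\tilde q_l(x,y)=q_l[\tilde h(x,\cdot)](y)$. The next result extends to the
whole class the orthonormal families found for absolutely continuous measures
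in \cite[Section 3]{DGIX} and \cite[(1.22)]{GI3}.

\begin{prp}\label{op}
Let $V_j$ be the orthonormal polynomials of $\sigma_a$. The polynomials
$\tilde q_l(x,y)V_j(x)$ with $l\ge m$, $j\ge0$ are orthonormal with respect to
\eqref{mu}. They belong to $\Pi_{k,l}\ominus\Pi_{k,l-1}$ when
$j\le k-\deg_z\omega$.
\end{prp}

\begin{proof}
At a node with $a(\zeta)\ne0$ we have $G=0$ and $\omega(\zeta,1/\eta)=0$. Hence
$\tilde h(\hat\zeta,\eta)=\tilde h(\hat\zeta,1/\eta)=0$, and $\tilde q_l$
vanishes at all the points in the last sum of \eqref{slice}. Now integrate
first in $y$, using Proposition~\ref{scalar}, and then in $x$. The degree bound
holds because $\deg_x\tilde h\le\deg_z\omega$.
\end{proof}

For any triple of order $(n,m)$ and any $l\ge m$, define a symmetric matrix
polynomial $K_l$ by
\begin{equation}\label{Kl}
v_l(s)^TK_l(x)v_l(t)=\cK_l(x;s,t):=\alpha(x)\,C_l[\tilde h(x,\cdot)](s,t).
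\end{equation}
By \eqref{deg}, $\deg K_l\le2n$. The following lemma finds all the measures
that can lie on a vertical line outside the strip $|x|\le1$.

\begin{lem}\label{line}
Fix a triple of order $(n,m)$, a point $\zeta\in\II$, and $x_0=\hat\zeta$. Let
$\nu\ne0$ be a finite positive measure on $\R$ with compact support and no
atoms in $[-1,1]$, and let $W_l=\int v_lv_l^Td\nu$. Then \eqref{mass} holds
with $K=K_l$, $W=W_l$ for all $l\ge m$ if and only if one of the following is
true.
\begin{enumerate}
\item[(L)] The point $x_0$ is a simple zero of $\alpha$, the number
$\gamma=2(\zeta-1/\zeta)/\alpha'(x_0)$ is positive,
$u=\tilde h(x_0,\cdot)$ is a Jost polynomial, and $\nu=\gamma\sigma_u$.
\item[(P)] We have $\alpha(x_0)\ne0$, and $\nu=\sum_ic_i\delta_{\hat\eta_i}$
for finitely many distinct $\eta_i\in\II$. At each point $(\zeta,\eta_i)$,
$$G=FH=0,\qquad c_i\,\zeta\eta_i\,\frac{\partial(FH,G)}{\partial(z,w)}
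=(\zeta-1/\zeta)^2(\eta_i-1/\eta_i)^2.$$
\end{enumerate}
\end{lem}

\begin{proof}
Put $\kappa=2(\zeta-1/\zeta)$ and $u=\tilde h(x_0,\cdot)$. Then $u\not\equiv0$,
because $\omega$ has no factor depending on $z$ alone.

Suppose first that $\nu$ has infinite support. Then $W_l$ is invertible, and
\eqref{mass} means that
\begin{equation}\label{inv}
K_l(x_0)=0,\qquad K_l'(x_0)=\kappa W_l^{-1}.
\end{equation}
If (L) holds, this follows from \eqref{CD}. Conversely, assume \eqref{inv} for
all $l\ge m$. Since $q_l[u]\ne0$ for large $l$, equation \eqref{diff} gives
$\alpha(x_0)=0$. The reproducing kernel of $\nu$ in degree $l\ge m$ is then
$\kappa^{-1}\alpha'(x_0)C_l[u]$, so $\alpha'(x_0)\ne0$. By \eqref{diff}, the
orthonormal polynomials $p_l$ of $\nu$ satisfy
$$p_l(s)p_l(t)=\gamma^{-1}q_l[u](s)\,q_l[u](t)\qquad(l>m).$$
Hence $\gamma>0$, $u(0)\ne0$, and $p_l=q_l[u_1]$ for $l>m$, where
$u_1=\pm\gamma^{-1/2}u$ and $u_1(0)>0$. In particular the recurrence
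coefficients of $\nu$ are eventually $\frac12$ and $0$. By
Proposition~\ref{scalar}, $\nu=\sigma_{u_2}$ for a Jost polynomial $u_2$ with
$q_l[u_2]=q_l[u_1]$ for large $l$. Thus $u_2=u_1$, which gives (L).

Now suppose that $\nu=\sum_ic_i\delta_{y_i}$ is a finite sum, with $c_i>0$ and
distinct $y_i=\hat\eta_i$, $\eta_i\in\II$. The conditions
\begin{equation}\label{fin}
\cK_l(x_0;y_i,\cdot)\equiv0,\qquad
c_i\,\partial_x\cK_l(x_0;y_i,y_j)=\kappa\,\delta_{ij}
\end{equation}
imply \eqref{mass}. For large $l$ they are equivalent to \eqref{mass}, since
the vectors $v_l(y_i)$ are then linearly independent. It suffices to show that
\eqref{fin} for large $l$ implies (P), and that (P) implies \eqref{fin} for all
$l\ge m$.

Assume \eqref{fin} for large $l$. Then $\cK_l(x;y_i,y_i)$ has a simple zero at
$x_0$, with derivative independent of $l$. So $\alpha$ has at most a simple
zero at $x_0$, whereas by \eqref{diff} the product
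$\alpha(x)\tilde q_l(x,y_i)^2$ vanishes there to second order. Hence
$\tilde q_l(x_0,y_i)=0$ for large $l$. This gives $C_l[u](y_i,y_i)=0$, and the
simplicity of the zero forces $\alpha(x_0)\ne0$. By \eqref{qu} we conclude that
\begin{equation}\label{both}
\alpha(x_0)\ne0,\qquad u(\eta_i)=u(1/\eta_i)=0\quad\text{for all }i.
\end{equation}
Write $f=\tilde h(x,w)$ and $f^*=\tilde h(x,1/w)$. Then
\begin{equation}\label{ff}
f=\omega G,\qquad \alpha f^*=FH/\omega,
\end{equation}
where $\omega=\omega(z,w)$ does not vanish at $(\zeta,\eta_i)$. So \eqref{both}
is the same as (P) without the equation for $c_i$.

It remains to show that, under \eqref{both}, condition \eqref{fin} for any
given $l\ge m$ is equivalent to the equations for the $c_i$. By \eqref{both},
$\tilde q_l(x_0,y_i)=0$ for all $l$. The definition of $C_l$ then gives the
first part of \eqref{fin}, and it shows that $\cK_l(x;y_i,y_j)$ vanishes to
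second order at $x_0$ when $i\ne j$. On the diagonal,
$$\cK_l(x;y,y)=\tfrac12\alpha\,
(\tilde q_l\,\partial_y\tilde q_{l+1}-\tilde q_{l+1}\,\partial_y\tilde q_l),$$
and therefore
$$\partial_x\cK_l(x_0;y_i,y_i)=\frac{\alpha(x_0)}2\,
\frac{\partial(\tilde q_l,\tilde q_{l+1})}{\partial(x,y)}(x_0,y_i).$$
At the point $(z,w)=(\zeta,\eta_i)$, equations \eqref{qu} and \eqref{ff} give
$$df^*\wedge df=(w-1/w)\,d\tilde q_l\wedge d\tilde q_{l+1},\qquad
\alpha\,df^*\wedge df=d(FH)\wedge dG.$$
Since $4zw\,dx\wedge dy=(z-1/z)(w-1/w)\,dz\wedge dw$, we obtain
$$\partial_x\cK_l(x_0;y_i,y_i)=
\frac{2\zeta\eta_i}{(\zeta-1/\zeta)(\eta_i-1/\eta_i)^2}\,
\frac{\partial(FH,G)}{\partial(z,w)}(\zeta,\eta_i).$$
Thus $c_i\,\partial_x\cK_l(x_0;y_i,y_i)=\kappa$ is exactly the equation for
$c_i$ in (P).
\end{proof}

\section{Recurrence coefficients}

We begin with the direct statement.

\begin{thm}\label{direct}
Every measure \eqref{mu} built from an admissible triple of order $(n,m)$
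satisfies \eqref{free}.
\end{thm}

\begin{proof}
Let $l\ge m$. By \eqref{slice} and \eqref{CD}, the restriction of $M_l$ to
$[-1,1]$ is $K_l^{-1}\sigma$, with $K_l$ as in \eqref{Kl}. The rest of $M_l$
consists of the masses $\int v_lv_l^Td\nu$ at finitely many points $\hat\zeta$,
where $\nu$ is the restriction of $\mu$ to the line $x=\hat\zeta$.

If $\zeta\in Z_a$, then $\nu=\rho_a(\zeta)\sigma_{\tilde h(\hat\zeta,\cdot)}$,
which satisfies (L) by \eqref{rho}. Otherwise $\nu$ is a sum of masses
\eqref{lambda} at positive nodes. At these nodes $H\ne0$, so $a(1/\zeta)\ne0$
and $\alpha(\hat\zeta)\ne0$. Also $F=0$ there, so that
$\partial(FH,G)/\partial(z,w)=HJ$. Thus (P) holds.

Lemma~\ref{line} and Theorem~\ref{matrix} now give $A_{k+1,l}=\frac12I$ and
$B_{k,l}=0$ for $k\ge n$. The other half of \eqref{free} follows by symmetry.
\end{proof}

For the converse, we first show that \eqref{free} passes to almost every
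vertical slice of $\mu$.

\begin{lem}\label{slices}
Suppose that $\mu$ satisfies \eqref{free}. Then $\mu$ has compact support, and
there are real polynomials $\alpha(x)$ and $\tilde h(x,w)$ with the following
properties. We have $\deg_w\tilde h\le2m$, and $\tilde h$ has no nonconstant
factor depending on $x$ only. For a.e.\ $x\in(-1,1)$, $\alpha(x)>0$ and
$\tilde h(x,\cdot)$ is a Jost polynomial. Finally,
\begin{equation}\label{dis}
d\mu=\alpha(x)^{-1}d\sigma_{\tilde h(x,\cdot)}(y)\,d\sigma(x)
\qquad\text{on }[-1,1]\times\R.
\end{equation}
\end{lem}

\begin{proof}
Theorem~\ref{matrix} applies to $M_l$ for every $l\ge m$. Denote the resulting
polynomial by $K_l$. The upper left entry of $M_l$ is the $x$-marginal of
$\mu$. So this marginal is equivalent to $\sigma$ on $[-1,1]$, and elsewhere it
consists of finitely many atoms. The same is true of the $y$-marginal. In
particular $\mu$ has compact support. Disintegrate
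$d\mu=d\nu_x(y)\,d\sigma(x)$ on $[-1,1]\times\R$. For a.e.\ $x$,
\begin{equation}\label{mom}
\int v_lv_l^T\,d\nu_x=K_l(x)^{-1}\qquad\text{for all }l\ge m.
\end{equation}
Hence $\nu_x$ has infinite support. Its orthonormal polynomials $\pi_j(x,y)$
depend measurably on $x$ and satisfy
$$y\pi_j=\mathsf a_{j+1}(x)\pi_{j+1}+\mathsf b_j(x)\pi_j
+\mathsf a_j(x)\pi_{j-1},$$
with bounded coefficients and $\mathsf a_{j+1}>0$. We extend $\pi_j$ by zero
for $|x|>1$.

Let $Y$ be the bounded operator of multiplication by $y$ on $L^2(\mu)$, and let
$\Lambda_{k,l}$ be the orthogonal projection onto
$\Pi_{k,l}\ominus\Pi_{k,l-1}$. By \eqref{rec} and \eqref{free},
\begin{equation}\label{proj}
\Lambda_{k,l}Y\Lambda_{k,l}=0,\qquad
\Lambda_{k,l}Y\Lambda_{k,l+1}Y\Lambda_{k,l}=\tfrac14\Lambda_{k,l}
\qquad(k\ge n,\ l\ge m).
\end{equation}
Let $\mathcal H_l$ be the closure of $\bigcup_k\Pi_{k,l}$ in $L^2(\mu)$. As
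$k\to\infty$, $\Lambda_{k,l}$ converges strongly to the projection $\Lambda_l$
onto $\mathcal H_l\ominus\mathcal H_{l-1}$. So \eqref{proj} also holds for the
$\Lambda_l$.

Polynomials are dense in $L^2$ of the $x$-marginal. Therefore $\mathcal H_j$
contains $\varphi(x)y^i$ for all $i\le j$ and all bounded Borel functions
$\varphi$. Truncating to sets of $x$ on which the coefficients of $\pi_j$ are
bounded, we see that $\varphi\pi_j\in\mathcal H_j$. Integration in $y$ shows
that $\varphi\pi_j\perp\mathcal H_{j-1}$. Thus $\varphi\pi_j$ lies in the range
of $\Lambda_j$. Applying the limit of \eqref{proj} to $\pi_l$, we get
$\mathsf b_l\pi_l=0$ and $\mathsf a_{l+1}^2\pi_l=\frac14\pi_l$. So
$\mathsf b_l=0$ and $\mathsf a_{l+1}=\frac12$ a.e., for every $l\ge m$. By
Proposition~\ref{scalar}, for a.e.\ $x$ we have $\nu_x=\sigma_{u_x}$, where
$u_x$ is a Jost polynomial of degree at most $2m$.

By \eqref{mom} and \eqref{CD}, $C_l[u_x](s,t)=v_l(s)^TK_l(x)v_l(t)$ for
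$l\ge m$. Take $l=2m+1$. By \eqref{diff}, the product
$q_l[u_x](s)\,q_l[u_x](t)$ agrees for a.e.\ $x$ with a polynomial in $x,s,t$.
The map $u\mapsto q_l[u]$ has a linear left inverse on polynomials of degree at
most $2m$. Applying it in $s$ and in $t$, we find a real polynomial $\Theta$
with
$$u_x(w)u_x(w')=\Theta(x;w,w')\qquad\text{for a.e.\ }x\in(-1,1).$$
Then $\Theta(x;0,0)\not\equiv0$ and
$\Theta(x;w,w')\Theta(x;0,0)=\Theta(x;w,0)\Theta(x;w',0)$. Let $\tilde h(x,w)$
be the primitive part of $\Theta(x;w,0)$, viewed as a polynomial in $w$ over
$\R[x]$. It follows that $\Theta=\alpha(x)\tilde h(x,w)\tilde h(x,w')$ with
$\alpha$ rational, and $\alpha$ is a polynomial by Gauss's lemma. Hence
$\alpha(x)>0$ and $u_x=\pm\sqrt{\alpha(x)}\,\tilde h(x,\cdot)$ for a.e.\ $x$.
\end{proof}

The mirror image of Lemma~\ref{slices} gives polynomials $\beta(y)$ and
$h(z,y)$ such that
\begin{equation}\label{dis2}
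d\mu=\beta(y)^{-1}d\sigma_{h(\cdot,y)}(x)\,d\sigma(y)
\qquad\text{on }\R\times[-1,1].
\end{equation}
We now combine the two representations. A construction of $\omega$ in this
spirit appears, under nonvanishing hypotheses, in \cite[Section 4.2]{GI3}. The
last step of our proof is the usual argument behind the stability test of
\cite{St}.

\begin{lem}\label{factor}
After multiplying $h$ by a constant $c\ne0$ and $\beta$ by $c^{-2}$, the
polynomials $\alpha,\beta,h,\tilde h$ in \eqref{dis} and \eqref{dis2} are those
of a triple of order $(n,m)$.
\end{lem}

\begin{proof}
Comparing the densities in \eqref{dis} and \eqref{dis2} on the square gives
\begin{equation}\label{QQ}
\alpha(x)\tilde h(x,w)\tilde h(x,1/w)=\beta(y)h(z,y)h(1/z,y).
\end{equation}
We work in the unique factorization domain $\R[z^{\pm1},w^{\pm1}]$ and write
$\sim$ for equality up to a unit. Write $h=a(z)g(z,y)$ and
$\tilde h=b(w)\tilde g(x,w)$, where $a$ and $b$ are the factors of largest
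degree depending only on $z$ and only on $w$, respectively. Neither $g$ nor
$\tilde g$ then vanishes identically on a complex line $z=\mathrm{const}\ne0$
or $w=\mathrm{const}\ne0$. So none of their irreducible factors is associated
to a polynomial in one variable, and \eqref{QQ} gives
\begin{equation}\label{gg}
\tilde g(x,w)\tilde g(x,1/w)\sim g(z,y)g(1/z,y).
\end{equation}

The two factors on the right are coprime. Indeed, a common irreducible factor
would have a zero $z\notin\{0,1,-1\}$ for all but finitely many $w\in\T$. But a
Jost polynomial cannot vanish at both $z$ and $1/z$ unless $z=\pm1$. In the
same way, the two factors on the left are coprime.

Let $\omega$ be the greatest common divisor of $g$ and $\tilde g$, chosen to be
a polynomial divisible by neither $z$ nor $w$. It has no nonconstant factor
depending on one variable only. By \eqref{gg}, coprimality, and the invariance
of $\tilde g$ under $z\mapsto1/z$,
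$$\tilde g\sim\gcd\big(\tilde g,g(z,y)\big)\,\gcd\big(\tilde g,g(1/z,y)\big)
\sim\omega(z,w)\omega(1/z,w).$$
The unit here is a constant, because both sides are invariant under
$z\mapsto1/z$ and are polynomials in $w$ not divisible by $w$. Likewise $g$ is
a constant multiple of $\omega(z,w)\omega(z,1/w)$. Absorbing the constants in
$a$ and $b$, we obtain the required formulas for $h$ and $\tilde h$. These
formulas give \eqref{deg} and $a(0)b(0)\ne0$. Equation \eqref{QQ} becomes
$$\frac{\alpha(x)}{a(z)a(1/z)}=\frac{\beta(y)}{b(w)b(1/w)},$$
so both sides equal a positive constant $c^2$. We replace $(a,h,\beta)$ by
$(ca,ch,c^{-2}\beta)$, which does not affect \eqref{dis2}.

It remains to show that $\omega$ has no zeros in $\D^2$. Take $z\in\T$ such
that $\tilde h(x,\cdot)$ is a Jost polynomial, and suppose that
$\omega(z,w_0)=0$ with $|w_0|\le1$. Then $w_0$ is real, so
$\omega(1/z,w_0)=\overline{\omega(z,w_0)}=0$. This makes $w_0$ a multiple zero
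of $\tilde h(x,\cdot)$, which is impossible. Thus $\omega(z,\cdot)$ has no
zeros in $\overline\D$ for a.e.\ $z\in\T$. Fix one such point $z_*$.

By symmetry, $\omega(\cdot,w)$ has no zeros in $\overline\D$ for a.e.\
$w\in\T$. By Hurwitz's theorem, $\omega$ has no zeros on $\D\times\T$. The
argument principle shows that the number of zeros of $\omega(z,\cdot)$ in $\D$
is constant on the connected set $\D\cup\{z_*\}$, and this number is $0$ at
$z_*$.
\end{proof}

We can now prove the main result.

\begin{thm}\label{main}
Let $n,m\ge0$. Let $\mu$ be a positive Borel measure on $\R^2$ with finite
moments, such that $\int f^2d\mu>0$ for every nonzero real polynomial $f$. Then
$\mu$ satisfies \eqref{free} if and only if it is given by \eqref{mu}, where
$(a,b,\omega)$ is an admissible triple of order $(n,m)$ and $S$ is a set of
positive nodes containing every node with $a(\zeta)b(\eta)=0$.
\end{thm}

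\begin{proof}
Sufficiency is Theorem~\ref{direct}. Assume \eqref{free} and take the triple of
Lemma~\ref{factor}. Since $\mu$ is finite, $1/Q$ is integrable. By
Lemma~\ref{strip} and its mirror image, (A1) holds. The same lemma, applied to
\eqref{dis} and \eqref{dis2}, shows that the restriction of $\mu$ to
$\{|x|\le1\}\cup\{|y|\le1\}$ is the sum of the first three terms of \eqref{mu}.

By \eqref{dis} and \eqref{CD}, the polynomials $K_l$ that Theorem~\ref{matrix}
assigns to $M_l$, $l\ge m$, are those in \eqref{Kl}. The part of $\mu$ in
$\{|x|>1\}$ lies on finitely many lines $x=\hat\zeta$. Let $\nu\ne0$ be the
restriction of $\mu$ to one of them. It has no atoms in $[-1,1]$, because the
$y$-marginal has none. By Theorem~\ref{matrix} and Lemma~\ref{line}, $\nu$
satisfies (L) or (P).

In case (L) we have $\nu([-1,1])>0$, and in case (P) we have $\nu([-1,1])=0$.
By the first paragraph, the segment $\{\hat\zeta\}\times[-1,1]$ has positive
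measure exactly when $\zeta\in Z_a$. So (L) occurs precisely for the
$\zeta\in Z_a$. For these, $\tilde h(\hat\zeta,\cdot)$ is a Jost polynomial,
and \eqref{rho} gives
\begin{equation}\label{nuL}
\nu=\rho_a(\zeta)\,\sigma_{\tilde h(\hat\zeta,\cdot)}.
\end{equation}
Together with its mirror image this proves (A2).

We also see that the part of $\mu$ in $\{|x|>1,\ |y|>1\}$ consists of finitely
many atoms $(\hat\zeta,\hat\eta)$. Let $S\subset\II^2$ be the set of the
corresponding points $(\zeta,\eta)$. In both cases (L) and (P) we have $G=0$ on
$S$. By symmetry $F=0$ on $S$, so $S$ consists of nodes.

By \eqref{nuL} and Lemma~\ref{forced}, $S$ contains every node with
$a(\zeta)=0$, and these nodes are positive and carry the mass \eqref{lambda}.
By symmetry, $S$ also contains every node with $b(\eta)=0$. Finally, let
$(\zeta,\eta)\in S$ with $a(\zeta)\ne0$, and let $c>0$ be its mass. Then (P)
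applies, and since $F=0$ it reads
$$c\,\zeta\eta\,HJ=(\zeta-1/\zeta)^2(\eta-1/\eta)^2.$$
So the node is positive and $c=\lambda(\zeta,\eta)$.
\end{proof}

If the measure \eqref{mu} is absolutely continuous, or is supported in the
square, then $Z_a$, $Z_b$ and $S$ are empty. This gives the converse of
\cite[Theorem 1.1]{GI3}, with the same degree bounds.

\begin{cor}\label{cor:ac}
Let $\mu$ satisfy \eqref{free}. If $\mu$ is absolutely continuous, or if it is
supported in $[-1,1]^2$, then it has the form \eqref{ac}. Here $\omega$ has no
zeros in $\D^2$, the polynomials $\alpha$ and $\beta$ are positive on $(-1,1)$,
and
$$\deg\alpha\le2(n-\deg_z\omega),\qquad \deg\beta\le2(m-\deg_w\omega).$$
\end{cor}

\begin{cor}\label{rigid}
Among the measures satisfying \eqref{free} for some $(n,m)$, only finitely many
have a given absolutely continuous part. Each of them is determined by this
part and its support.
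\end{cor}

\begin{proof}
The absolutely continuous part determines $Q$. Since $\Omega$ has no factors in
one variable, it also determines $\alpha$, $\beta$ and $\Omega$ up to
constants. For $x\in(-1,1)$, the polynomial $\omega(z,\cdot)\omega(1/z,\cdot)$
is the Fej\'er-Riesz factor of $\Omega(x,\cdot)$ that has no zeros in $\D$ and
is positive at $0$. For $w\in(-1,1)$, the polynomial $\omega(\cdot,w)$ is in
turn, up to the sign of $\omega(0,0)$, the corresponding factor of
$\omega(z,w)\omega(1/z,w)$. So $\omega$ is determined up to a constant.

The sets $Z_a$ and $Z_b$ admit finitely many choices, and they fix $a$ and $b$
up to constants. There are then finitely many choices for $S$. The measure
\eqref{mu} depends on the three constants only through $Q$, and the sets $Z_a$,
$Z_b$, $S$ can be read from its support.
\end{proof}

\section{Examples}

\subsection{Example 1}
Let $a=b=1$ and $\omega=\prod_{j=1}^N(1+c_jzw)$ with $0<|c_j|<1$, as in
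\cite{DGIX}. A node would satisfy $1+c_i\zeta/\eta=1+c_j\eta/\zeta=0$ for some
$i,j$. This gives $c_ic_j=1$, so there are no nodes. Consequently no singular
measure can be added to these weights without destroying \eqref{free} for
every $(n,m)$.

\subsection{Example 2}
Let $a=1-dz$, $b=1$ and $\omega=1-czw$, with $0<|c|<1<|d|$. This is the setting
of \cite[Example 3]{DGIX} and \cite{GI1}; for examples with singular components
see also \cite[Section 7]{GI3}. Here $Z_a=\{\zeta\}$ with $\zeta=1/d$, and
$\rho_a(\zeta)=1-d^{-2}$. Moreover
$$u(w)=\tilde h(\hat\zeta,w)=(1-cw/d)(1-cdw).$$
If $|cd|\le1$, then $u$ is a Jost polynomial with no zeros in $\D$, and there
are no nodes. If $|cd|>1$, then $u$ has the zero $\eta=1/(cd)$ in $\D$, and
$$\eta u'(\eta)u(1/\eta)=(1-d^{-2})(1-c^2)(c^2d^2-1)>0.$$
So the triple is admissible in both cases. In the second case \eqref{free}
holds only if the weights on the square and on the segment are accompanied by
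the mass
$$\lambda(\zeta,\eta)=\frac{1-(cd)^{-2}}{1-c^2}$$
at $(\hat\zeta,\hat\eta)$.

\subsection{Example 3}
Point masses also occur in the absence of segments. Let $a=b=1$ and
$\omega=1-cz-dw$, where $c,d>0$ and $c+d<1$. The equations for a node are
$cz+d/w=c/z+dw=1$. They have exactly one solution $(\zeta,\eta)\in\II^2$, given
by
$$\hat\zeta=\frac{1+c^2-d^2}{2c},\qquad \hat\eta=\frac{1+d^2-c^2}{2d}.$$
With $\Delta=\sqrt{(1+c^2-d^2)^2-4c^2}$ we find
$$1/\zeta-\zeta=\Delta/c,\qquad 1/\eta-\eta=\Delta/d,\qquad
H=-\Delta^2,\qquad \zeta\eta J=-\Delta.$$
The node is therefore positive. Exactly two measures with absolutely continuous
part $(\sigma\times\sigma)/\Omega$ satisfy \eqref{free}, namely
$$\frac{\sigma\times\sigma}{\Omega}\qquad\text{and}\qquad
\frac{\sigma\times\sigma}{\Omega}
+\frac{\Delta}{c^2d^2}\,\delta_{(\hat\zeta,\hat\eta)}.$$
Both do so with $n=m=1$.

\subsection{Example 4}
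The number of measures in Corollary~\ref{rigid} can be arbitrarily large even
when $\alpha=\beta=1$. Let $a=b=1$, $0<\epsilon<\frac12$ and
$$\omega=\prod_{k=1}^N\big(1-\epsilon^k(z+w)\big).$$
The nodes are the solutions in $\II^2$ of
$$z+1/w=\epsilon^{-i},\qquad 1/z+w=\epsilon^{-j},\qquad 1\le i,j\le N.$$
For each $(i,j)$ there is a solution in $(0,1)^2$, because the map
$(z,w)\mapsto\big(1/(\epsilon^{-j}-w),\,1/(\epsilon^{-i}-z)\big)$ sends
$[0,1]^2$ into $(0,1)^2$. It is the only one in $\II^2$, since $z$ satisfies
$z^2-\epsilon^{-i}z+\epsilon^{j-i}=0$ and the roots of this equation have sum
greater than $2$. At this node
$$J=\epsilon^{i+j}\big(1-(\zeta\eta)^{-2}\big)
\prod_{k\ne i}(1-\epsilon^{k-i})\prod_{k\ne j}(1-\epsilon^{k-j}),$$
which has sign $(-1)^{i+j+1}$. With $r=\max(i,j)$ we have
$\epsilon^{-r}<1/\zeta+1/\eta<2\epsilon^{-r}$, so $H$ has sign $(-1)^r$. Hence
the node is positive if and only if $\min(i,j)$ is odd, which happens for
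$N(N+1)/2$ pairs. Thus exactly $2^{N(N+1)/2}$ measures have absolutely
continuous part $(\sigma\times\sigma)/\Omega$ and satisfy \eqref{free} with
$n=m=N$.

\begin{thebibliography}{99}

\bibitem{DS} D.~Damanik and B.~Simon, \emph{Jost functions and Jost solutions
for Jacobi matrices, II. Decay and analyticity}, Int. Math. Res. Not. (2006),
Art. ID 19396; arXiv:math/0502487.

\bibitem{DGIM} A.~M.~Delgado, J.~S.~Geronimo, P.~Iliev and F.~Marcell\'an,
\emph{Two variable orthogonal polynomials and structured matrices}, SIAM J.
Matrix Anal. Appl. 28 (2006), 118--147.

\bibitem{DGIX} A.~M.~Delgado, J.~S.~Geronimo, P.~Iliev and Y.~Xu, \emph{On a
two variable class of Bernstein-Szeg\H{o} measures}, Constr. Approx. 30 (2009),
71--91; arXiv:0710.0035.

\bibitem{G} J.~S.~Geronimo, \emph{Scattering theory and matrix orthogonal
polynomials on the real line}, Circuits Systems Signal Process. 1 (1982),
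471--495.

\bibitem{GC} J.~S.~Geronimo and K.~M.~Case, \emph{Scattering theory and
polynomials orthogonal on the real line}, Trans. Amer. Math. Soc. 258 (1980),
467--494.

\bibitem{GI1} J.~S.~Geronimo and P.~Iliev, \emph{Two variable deformations of
the Chebyshev measure}, Contemp. Math. 458 (2008), 197--213.

\bibitem{GI2} J.~S.~Geronimo and P.~Iliev, \emph{Fej\'er-Riesz factorizations
and the structure of bivariate polynomials orthogonal on the bi-circle}, J.
Eur. Math. Soc. 16 (2014), 1849--1880.

\bibitem{GI3} J.~S.~Geronimo and P.~Iliev, \emph{Bernstein-Szeg\H{o} measures
in the plane}, arXiv:2207.14383, version of March 2026.

\bibitem{K} R.~Kozhan, \emph{Jost asymptotics for matrix orthogonal polynomials
on the real line}, Constr. Approx. 36 (2012), 267--309; updated version
arXiv:1104.0460.

\bibitem{St} M.~G.~Strintzis, \emph{Tests of stability of multidimensional
filters}, IEEE Trans. Circuits and Systems 24 (1977), 432--437.

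\bibitem{Sz} G.~Szeg\H{o}, \emph{Orthogonal Polynomials}, 4th ed., Amer. Math.
Soc. Colloq. Publ. 23, Providence, RI, 1975.

\end{thebibliography}

\end{document}
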